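# A Common Fractal Boundary of the Seven Basins of Attraction in a Binary Quasar Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Newton–Raphson basins of attraction of the libration points in the binary quasar model. Kumar, Sharma, Aggarwal and Kaur reported five libration points in this model and inferred from the basin entropy on a finite grid that their basins are fractal. We prove stronger statements on an explicit parameter region containing all their cases. There are exactly seven libration points. The set of points lying on the boundaries of all seven basins simultaneously has Hausdorff dimension strictly greater than one. It contains a set, also of dimension greater than one, on which the iteration is defined for all time, stays bounded and never converges. The forward images of any neighbourhood of a point of this set are dense in the plane. The proofs use no computer assistance.

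## 1. Introduction

Libration points of a rotating potential are usually located by the Newton–Raphson (NR) method. The initial conditions leading to a given point form its basin of attraction (BoA). Such basins have been computed for many models, from the restricted three-body problem [Zotos, 2016] to galactic centres [Paria et al., 2026], and their boundaries appear fractal.

Kumar et al. [2020a] carried out this computation for the binary quasar model of Zotos [2012]. For eleven parameter sets they found five basins, no non-converging initial conditions, and a boundary basin entropy above $\log 2$, which is the fractality criterion of Daza et al. [2016]. They left the existence of Wada basins, that is, basins sharing their boundary, for future work. Numerical evidence of the Wada property in a restricted six-body problem was given by Kumar et al. [2020b]. These tests, like the recent one of Wagemakers et al. [2026], work at finite resolution and do not prove a bound on dimension.

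Proofs are available in other settings. For a complex polynomial, every NR basin has the Julia set as its boundary [Milnor, 2006]. On the real line, Cantor sets of non-converging points were found by Barna [1953] and by Saari & Urenko [1984]. Hubbard & Papadopol [2008] treated two complex quadratic equations. For real planar NR maps much less is known, and De Leo [2018] gives a survey and conjectures. We know of no earlier proof that an NR basin boundary in a model of celestial mechanics has dimension greater than one.

We prove this for the binary quasar model, and we prove it for the part of the boundary common to all basins. Several established ideas enter the proof:

- A horseshoe produces a Cantor family of boundary curves [McDonald et al., 1985].
- Points of a stable manifold lie on the boundary of each basin crossed by the unstable manifold [Kennedy & Yorke, 1991; Nusse & Yorke, 1996]. See Haerter et al. [2026] for a recent application.
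- The dynamics near an invariant line is governed by transverse multipliers [Alexander et al., 1992].

The second idea does not suffice here. Our unstable manifolds lie in the invariant $x$-axis, which misses the basins of the two triangular points. We overcome this by a density argument for logarithms of transverse multipliers, related in spirit to the non-resonance arguments used for heterodimensional cycles [Li & Turaev, 2024].

The paper is organised as follows. Section 2 describes the model and counts its libration points. Section 3 constructs inverse branches of the NR map and a saddle cycle. Section 4 states and proves the main result, Theorem 2. Section 5 contains concluding remarks.

## 2. Configuration of the binary quasar model

Two galaxies move on circular orbits at distance $R$. Galaxy $i$ has a Plummer nucleus of mass $M_{ni}$ and scale $c_{ni}$, and a Miyamoto–Nagai disk of mass $M_{di}$ and scales $a_i,b_i,h_i$. The total mass is $M_t$ and the angular velocity is $(M_t/R^3)^{1/2}$. We take $R$ and $M_t$ as units and put

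$$
\mu_i=\frac{M_{ni}+M_{di}}{M_t},\quad m_i=\frac{M_{ni}}{M_t},\quad c_i=\frac{c_{ni}}R,\quad d_i=\frac{\sqrt{b_i^2+(a_i+h_i)^2}}R .
$$

The centres are $C_1=(-\mu_2,0)$ and $C_2=(\mu_1,0)$. With $X=(x,y)$ and $r_i=|X-C_i|$, the negative of the total potential in the rotating plane is

$$
\Omega(X)=\frac{|X|^2}2+\sum_{i=1}^2\left(\frac{m_i}{\sqrt{r_i^2+c_i^2}}+\frac{\mu_i-m_i}{\sqrt{r_i^2+d_i^2}}\right).\tag{1}
$$

This is the model of Kumar et al. [2020a], after correcting evident misprints in their Eq. (6) and their formula for $x_2$. Libration points are the critical points of $\Omega$.

Since $X=\sum\mu_i(X-C_i)$, we have

$$
\nabla\Omega=\sum_{i=1}^2A_i(r_i)(X-C_i),\qquad A_i=\mu_i-\rho_i,\qquad
\rho_i(r)=\frac{m_i}{(r^2+c_i^2)^{3/2}}+\frac{\mu_i-m_i}{(r^2+d_i^2)^{3/2}}.\tag{2}
$$

### 2.1. Range of the parameters

All masses and scales are positive. We call the parameters **admissible** if, for $\{i,j\}=\{1,2\}$,

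$$
27d_i^3\le\mu_i,\qquad c_i\le\frac1{80},\qquad m_i\ge d_j^4,\qquad \frac{m_i}{c_i^3}\ge100\,\frac{\mu_i}{d_i^3}.\tag{3}
$$

Thus the galaxies are well separated, and their nuclei are small, dense and not too light. In particular $d_i<1/3$ and $c_i/d_i<0.2155$.

The lengths used by Kumar et al. [2020a] give

$$Rc_1=0.0125,\quad Rc_2=0.01,\quad 0.2999<Rd_1<0.3,\quad 0.1999<Rd_2<0.2.$$

The first three conditions in (3) then follow from these bounds:

| Masses | Separation | $\mu_1,\ \mu_2$ exceed | $m_1,\ m_2$ exceed | $d_1,\ d_2$ are below |
|---|---|---|---|---|
| Their Table 1 | any $R\ge1$ | $0.764,\ 0.235$ | $0.029,\ 0.014$ | $0.3,\ 0.2$ |
| Their Table 2 | any $R\ge2$ | $0.366,\ 0.235$ | $0.0029,\ 0.014$ | $0.15,\ 0.1$ |

The fourth condition holds if $m_1/\mu_1\ge0.0073$ and $m_2/\mu_2\ge0.0126$. The smallest ratios in their tables are $0.008/1.008>0.0079$ and $0.0625$, respectively. Hence all their cases are admissible. We assume (3) from now on.

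### 2.2. The potential near a nucleus

Fix $i$, let $j$ be the other index, and write $c=c_i$, $m=m_i$, $d=d_i$. Introduce

$$
\xi=(u,v)=\frac{X-C_i}{c},\qquad w=1+|\xi|^2,\qquad U(\xi)=\frac cm\Omega(X)=U_0(\xi)+V(\xi),\qquad U_0=w^{-1/2}.
$$

Put

$$\varepsilon=c^3/m,\qquad \kappa=\mu_j\varepsilon,\qquad \sigma=A_j(1),\qquad s=|\nabla V(0)|=\sigma c^2/m.$$

We have $0<\sigma\le\mu_j\big(1-(1+d_j^2)^{-3/2}\big)\le\frac32\mu_jd_j^2$. Therefore (3) gives

$$
\kappa\le\varepsilon\le\frac1{2700},\qquad \sigma^2\le\frac94\mu_j^2m,\qquad s^2\le\frac94c\kappa<0.029\kappa,\qquad s<0.0033.\tag{4}
$$

We use the standard estimate

$$
\big\|D^k(|X|^2+z^2)^{-1/2}\big\|\le k!\,(|X|^2+z^2)^{-(k+1)/2}.\tag{5}
$$

For directional derivatives it follows from the Legendre expansion and $|P_k|\le1$. The norm of a symmetric multilinear form on Euclidean space is attained on the diagonal, which gives the general case.

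**Lemma 1.** *For $|\xi|\le0.8$ and $k=1,2,3$, we have $\|D^kV(\xi)\|\le0.013$.*

*Proof.* The other centre is at distance at least $79/80$. The Hessian of $(r^2+d^2)^{-1/2}$ has eigenvalues $-(r^2+d^2)^{-3/2}$ and $(2r^2-d^2)(r^2+d^2)^{-5/2}$. Both have modulus at most $d^{-3}$ when $r\le d$. With (3) and (5), this gives

$$
\|D^2V\|\le\varepsilon\big(\mu_id^{-3}+1+2(80/79)^3\big)<0.0112,
$$

$$
\|D^3V\|\le6\varepsilon c\big(\mu_id^{-4}+(80/79)^4\big)<0.06(0.2155)+0.00003<0.013.
$$

Finally, $|\nabla V|\le s+0.8(0.0112)<0.013$. ∎

On the axis put $F(u)=-U_u(u,0)$ and $g(u)=U_{vv}(u,0)$. The contributions of $U_0$ are

$$
F_0=uw^{-3/2},\quad F_0'=(1-2u^2)w^{-5/2},\quad F_0''=-3u(3-2u^2)w^{-7/2},\quad g_0=-w^{-3/2}.
$$

The functions $F_0,F_0',g_0$ are monotone on $[0,0.52]$. To four decimals, their values are $0.3202,\ 0.4692,\ -0.8004$ at $u=0.4$, and $0.3632,\ 0.2524,\ -0.6984$ at $u=0.52$. On $[0.4,0.52]$ we also have $-F_0''\ge1.2(2.459)/2.311>1.276$ and $0.65<g_0'\le g_0'(1/2)<0.86$.

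Lemma 1 now yields

$$
|F|\le0.377,\qquad F'\ge0.239,\qquad g\le-0.68\qquad(|u|\le0.52),\tag{6}
$$

and $F'\ge0.456$ for $|u|\le0.4$. For $0.4\le|u|\le0.52$ it yields in addition

$$
F\operatorname{sgn}u\ge0.307,\quad F'\le0.483,\quad F''\operatorname{sgn}u\le-1.26,\quad g\ge-0.82,\quad 0<g'\operatorname{sgn}u\le0.88.\tag{7}
$$

### 2.3. Number of libration points

**Theorem 1.** *There are exactly seven libration points, and all are nondegenerate. They are three collinear points $L_1,L_2,L_3$ outside the galactic cores, two triangular points $L_4,L_5$, and two collinear points $L_6,L_7$ with $|L_{5+i}-C_i|<0.4c_i$.*

*Proof.* **Points off the axis.** By (2), these must satisfy $A_1=A_2=0$. Each $A_i$ is strictly increasing, and $A_i(\sqrt{1-d_i^2})\le0<A_i(1)$. So $A_i=0$ is a circle about $C_i$ with radius in $(\sqrt{8/9},1)$. The two circles meet in exactly two points, both off the axis. There the Hessian is

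$$\sum_i \frac{A_i'(r_i)}{r_i}(X-C_i)(X-C_i)^{\mathsf T},$$

which is positive definite.

**Points on the axis.** Put $f(x)=\Omega_x(x,0)$, and call the two disjoint intervals $r_i\le d_i/\sqrt2$ the cores. Outside them each gravitational term has nonnegative second $x$-derivative, so $f'\ge1$.

Consider the first core; the second is symmetric. With $t=x+\mu_2$, write $f=-t\rho_1(|t|)+f_*(t)$. On this core,

$$
f_*(0)=-\sigma,\qquad |f_*'|\le1+2(0.764)^{-3}<5.5,\qquad \rho_1\ge\mu_1(3d^2/2)^{-3/2}>14.6.
$$

We claim that $|t|(\rho_1-5.5)>\sigma$ whenever $|t|\ge c/2$. This is immediate if $|t|\ge\sigma/9$. Otherwise use $\rho_1\ge m(5t^2)^{-3/2}$ and (4):

$$
|t|(\rho_1-5.5)\ge0.6|t|\rho_1\ge\frac{0.6m}{11.2t^2}>\frac{4m}{\sigma^2}>1>\sigma .
$$

Thus $f$ has the sign of $-t$ on this part of the core. By (6) and (7), the remaining part contains exactly one zero. It is simple and has $|t|<0.4c$.

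So $f$ is positive at the left end of each core and negative at the right end. Since $f\to\pm\infty$ as $x\to\pm\infty$, each of the three complementary intervals contains exactly one zero, which is simple.

At these five zeros $\Omega_{xy}=0$ and $\Omega_{yy}=A_1+A_2$. If $A_1+A_2$ vanished, (2) would give $A_1=A_2=0$, which is impossible on the axis. ∎

By (6), $L_6$ and $L_7$ are strict minima of the total potential $-\Omega$. Such equilibria are to be expected near softened centres, but they are absent from the classification of Kumar et al. [2020a].

## 3. Newton–Raphson map and its BoA

### 3.1. NR-BoA

The NR map is

$$N(X)=X-(D^2\Omega(X))^{-1}\nabla\Omega(X).$$

It is analytic wherever the Hessian is invertible. Powers of maps will denote iterates. The basin $B_j$ consists of the points whose iterates are all defined and converge to $L_j$. By Theorem 1, $DN(L_j)=0$. Hence $B_1,\dots,B_7$ are nonempty, open and disjoint.

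In the coordinates $\xi$, the map $N$ is the NR map of $U$. It commutes with reflection in the axis. Thus $N(u,0)=(n(u),0)$ and $DN(u,0)=\operatorname{diag}(n',\lambda)$, where

$$
n=u-\frac F{F'},\qquad n'=\frac{FF''}{F'^2},\qquad \lambda=(u-n)\frac{g'}g.\tag{8}
$$

To obtain the transverse multiplier $\lambda$, differentiate the second component of $D^2U\,(\xi-N)=\nabla U$ with respect to $v$ at $v=0$.

### 3.2. Inverse branches

**Lemma 2.** *On $\{|P-C_i|\ge1/2\}$ there are analytic maps $\Gamma_i^\pm$ with $N\circ\Gamma_i^\pm=\mathrm{id}$ and $\|D\Gamma_i^\pm\|\le1/8$. In the coordinates of nucleus $i$,*

$$
\left|\Gamma_i^\pm(P)\mp\frac{\nu}{\sqrt2}\right|<\frac1{20},\qquad \nu=\frac{P-C_i}{|P-C_i|}.
$$

*Both maps commute with reflection in the axis. The map $\Gamma_i^+$ preserves the open upper and lower half-planes, and $\Gamma_i^-$ exchanges them.*

*Proof.* Let $p=(P-C_i)/c$ and $t=1/|p|\le1/40$. We look for a zero of the gradient field

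$$
Z(\xi)=t\big(D^2U\,(\xi-p)-\nabla U\big)=t\,\nabla\big((\xi-p)\cdot\nabla U-2U\big).
$$

Its derivative is $DZ=-D^3U[\nu]+tD^3U[\xi]$.

Work in the disc of radius $1/20$ about $\xi_0=\nu/\sqrt2$. Let $\xi_1,\xi_2$ be the components along and across $\nu$. In this disc,

$$0.657<\xi_1\le|\xi|<0.758,\qquad |\xi_2|\le0.05,\qquad 1.43<w<1.5734,\qquad 5\xi_1^2<2w.$$

Direct differentiation gives

$$
D^3U_0[\nu]=3w^{-5/2}\begin{pmatrix}\xi_1(3-5\xi_1^2/w)&\xi_2(1-5\xi_1^2/w)\\ \xi_2(1-5\xi_1^2/w)&\xi_1(1-5\xi_2^2/w)\end{pmatrix}.
$$

Its eigenvalues are at least $3w^{-5/2}(0.99\xi_1-|\xi_2|)>0.575$. By Lemma 1 and (5), the remaining terms of $DZ$ have norm at most

$$0.013+\frac{0.758}{40}\left(\frac6{1.43^2}+0.013\right)<0.07.$$

Thus the eigenvalues of $DZ$ are below $-1/2$.

Next, $D^2U_0(\xi_0)\nu=0$ and $|\nabla U_0(\xi_0)|<0.385$. Hence

$$|Z(\xi_0)|\le0.013+\frac{0.385+0.026}{40}<\frac1{40}.$$

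It follows that $Z\cdot(\xi-\xi_0)<0$ on the boundary circle. The strictly concave potential of $Z$ therefore has an interior maximum. This is the unique zero $\xi$ of $Z$ in the disc.

The Hessian $D^2U(\xi)$ is invertible. Indeed, a unit vector $k$ in its kernel would satisfy $k\cdot\nabla U=0$, because $Z(\xi)=0$. Then $|k\cdot\xi|\le0.013w^{3/2}<0.026$, and

$$
k^{\mathsf T}D^2U\,k\le-w^{-3/2}\big(1-3(k\cdot\xi)^2/w\big)+0.013<0,
$$

a contradiction. Thus $N(\xi)=p$.

By uniqueness and the implicit function theorem, $\xi$ depends analytically on $p$, with $DZ\,d\xi=tD^2U\,dp$. Its derivative therefore has norm at most $2(2.013)/40<1/8$. This defines $\Gamma_i^+$. Near $-\nu/\sqrt2$ the same argument, with convexity in place of concavity, defines $\Gamma_i^-$.

Uniqueness gives the reflection symmetry. Since $N$ preserves the axis, an off-axis point has off-axis preimages. The statement about half-planes follows from connectedness and the case $\nu=(0,1)$. ∎

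From now on, $(u,v)$ are the coordinates of nucleus 1. Let $\Delta=\{|X-C_1|\le1/2\}$. The composition

$$\Gamma=\Gamma_1^+\circ\Gamma_2^+:\Delta\to\Delta$$

is an inverse branch of $N^2$ and a contraction. It maps the axial diameter of $\Delta$ into the interval $0.657<u<0.758$ of the axis. Its unique fixed point $Q=(u_Q,0)$ lies in that interval.

### 3.3. A saddle cycle

Put $I=[0.35,0.78]$ and $I'=[0.34,0.79]$. By (6)–(8),

$$n'\le-\tfrac32\quad\text{and}\quad\lambda<0\qquad(0.4\le|u|\le0.52).\tag{9}$$

The values in Section 2.2 also give

$$n(0.4)\ge0.4-\frac{0.334}{0.456}>-0.34,\qquad n(0.52)\le0.52-\frac{0.350}{0.266}<-0.79,$$

and the mirror inequalities at $-0.4$ and $-0.52$. Thus $n$ maps $(0.4,0.52)$ over $-I'$, and $(-0.52,-0.4)$ over $I'$. Composing the two inverses gives an analytic contraction

$$\gamma:I'\to(0.4,0.52),\qquad n^2\circ\gamma=\mathrm{id},\qquad |\gamma'|\le4/9.$$

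Let $b$ be its fixed point and put $a=-n(b)$. Then $a,b\in(0.4,0.52)$, and $\{-a,b\}$ is a 2-cycle that repels along the axis.

For an isolated nucleus, rotational symmetry makes the transverse multiplier of this cycle exactly $1$. The next lemma shows that the tide of the companion lowers it.

**Lemma 3.** *The multiplier $\Lambda=\lambda(-a)\lambda(b)$ satisfies $0<\Lambda<1$.*

*Proof.* **Step 1: an exact formula.** Put $\theta(u)=-(c^2/m)A_2(1-cu)$. By (2),

$$
F=-(ug+\theta),\qquad g=\varepsilon A_1(c|u|)-c\theta,\qquad \theta(0)=-s.\tag{10}
$$

For $|u|\le0.52$, the number $r=1-cu$ is within $0.0065$ of $1$. We have $\theta'=\varepsilon A_2'(r)$ and

$$3\mu_2r(r^2+1/9)^{-5/2}\le A_2'(r)\le3\mu_2r^{-4}.$$

Hence

$$2.2\kappa\le\theta'\le3.1\kappa.\tag{11}$$

Let $u$ be a point of the cycle and put $\bar u=n(u)$. Substituting (10) into $F+(\bar u-u)F'=0$ and using (8) gives

$$
\lambda(u)=\frac{\bar u}{u}\left(1-\frac{\theta(u)+(\bar u-u)\theta'(u)}{\bar u\,|g(u)|}\right).
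$$

Write $\theta(u)=-s+u\theta'(\zeta)$ by the mean value theorem. The last numerator then equals $-s+\tau\bar u$, where

$$\tau=\theta'(u)+\frac u{\bar u}\big(\theta'(\zeta)-\theta'(u)\big).$$

Since $|u/\bar u|\le1.3$, (11) gives $\kappa\le\tau\le4.3\kappa$. Therefore

$$
\Lambda=(1-\beta_1)(1-\beta_2),\qquad \beta_1=\frac{\tau_1-s/b}{|g(-a)|},\qquad \beta_2=\frac{\tau_2+s/a}{|g(b)|},\tag{12}
$$

with $\tau_1,\tau_2\in[\kappa,4.3\kappa]$. By (4) and (6), $|\beta_1|,|\beta_2|<0.02$.

**Step 2: the cycle is almost symmetric.** For $0\le u\le0.52$, (10) and (11) give

$$|g(u)-g(-u)|\le0.05\kappa,\qquad |g'(u)+g'(-u)|\le0.08\kappa,$$

$$|\theta(u)+\theta(-u)|\le2s+0.47\kappa,\qquad |\theta'(u)-\theta'(-u)|\le0.9\kappa.$$

Hence $|F(u)+F(-u)|\le2s+0.5\kappa$ and $|F'(u)-F'(-u)|\le\kappa$. By (6),

$$
|n(u)+n(-u)|\le\frac{2s+0.5\kappa}{0.239}+\frac{0.377\kappa}{0.239^2}\le9(s+\kappa).
$$

On the other hand, $n(a)+n(-a)=n(a)-n(b)-(a-b)$. By (9), this has modulus at least $2.5|a-b|$. So $|a-b|\le3.6(s+\kappa)$, and

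$$
\big|\,b|g(-a)|-a|g(b)|\,\big|\le0.82|a-b|+0.52\big(0.05\kappa+0.88|a-b|\big)\le4.7(s+\kappa).
$$

**Step 3: conclusion.** Since $ab|g(-a)g(b)|\ge(0.4\cdot0.68)^2$, (12) and (4) give

$$
\beta_1+\beta_2\ge\frac{2\kappa}{0.82}-64s(s+\kappa)\ge\big(2.43-64(0.029+0.0033)\big)\kappa>0.
$$

Thus $0<\Lambda\le\big(1-(\beta_1+\beta_2)/2\big)^2<1$. ∎

By (9), near each point of $I'\times\{0\}$ the map $\gamma$ extends to a local inverse of $N^2$. We denote these extensions by $\gamma$ too. Their transverse multiplier is

$$
q_\gamma(u)=\frac1{\lambda(\gamma u)\,\lambda(n(\gamma u))}>0,\qquad q_\gamma(b)=\Lambda^{-1}>1.\tag{13}
$$

## 4. Fractal structure of the BoA

**Theorem 2.** *For every admissible choice of parameters there are a number $D>1$ and a nonempty set $K\subset\{|X-C_1|<c_1\}$ with the following properties.*

1. *Every open set $W$ meeting $K$ satisfies $\dim_H(K\cap W)\ge D$.*
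2. *For every such $W$ and every nonempty open $O\subset\mathbb R^2$, some point of $W$ has an NR iterate in $O$.*
3. *The NR orbit of each point of $K$ is defined for all time, is bounded, and does not converge.*

*Moreover, $K$ lies on the boundary of every basin. In particular,*

$$\dim_H\big(\partial B_1\cap\partial B_2\cap\dots\cap\partial B_7\big)\ge D>1.$$

Since (3) is symmetric, the same holds at the second nucleus.

The proof follows curves close to the axis. Let $\mathcal G(\ell,\eta)$ be the family of $C^1$ graphs $v=\psi(u)$, $u\in I$, such that

$$0<\psi\le\eta,\qquad |\psi'|\le\ell\psi.$$

We first show that each such graph produces two lower ones. We then show that a sufficiently low graph contains a point whose orbit enters any prescribed open set.

### 4.1. A horseshoe near the axis

**Lemma 4.** *There are an iterate $\Phi$ of $N$, disjoint compact intervals $J_0,J_1\subset I$, and constants $\ell>0$, $M>2$, $0<\eta_0\le1/2$ with the following property. Let $\eta\le\eta_0$ and $j\in\{0,1\}$. Every graph in $\mathcal G(\ell,\eta)$ has a subarc over $J_j$ that $\Phi$ maps bijectively onto a graph in $\mathcal G(\ell,\eta/2)$. The induced map of $u$-coordinates has derivative of modulus between $2$ and $M$.*

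*Proof.* For $k\ge1$, put

$$\Phi=N^{2k+2},\qquad J_0=\gamma^{k+1}(I'),\qquad J_1=\Gamma\gamma^k(I').$$

These intervals lie in $(0.4,0.52)$ and $(0.657,0.758)$, respectively. Near $J_j\times\{0\}$, the map $\Phi$ is analytic and has the form

$$\Phi(u,v)=\big(p(u,v),\,vq(u,v)\big).$$

The function $p(\cdot,0)$ maps $J_j$ monotonically onto $I'$, with $|p_u|\ge3$.

The iterates of $\gamma$ converge uniformly to $b$. By (13), the transverse multiplier of $\gamma^k$ therefore tends to infinity uniformly on $I'$. The transverse multipliers of $\gamma$ and $\Gamma$ are positive and bounded away from zero there. We can thus fix $k$ so that $0<q(u,0)\le1/3$ on $J_0\cup J_1$.

Set $\ell=1+\max|q_u/q|$ and $M=1+\max|p_u|$, with maxima over $(J_0\cup J_1)\times\{0\}$. Graphs in $\mathcal G(\ell,\eta)$ approach the axis uniformly in $C^1$ as $\eta\to0$. So, for small $\eta_0$, the map $u\mapsto p(u,\psi(u))$ on $J_j$ covers $I$, and its derivative has modulus in $[2,M]$. Along the graph we also have $0<q\le1/2$ and

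$$
\left|\frac d{du}\log\big(\psi(u)\,q(u,\psi(u))\big)\right|\le2\ell.
$$

Dividing by the horizontal expansion, which is at least $2$, shows that the part of the image over $I$ belongs to $\mathcal G(\ell,\eta/2)$. ∎

### 4.2. Reaching every basin

Write the second component of $\Gamma$ as $v\,q_\Gamma(\xi)$. By Lemma 2, $q_\Gamma$ is positive and analytic. Put $q_\Gamma(Q)=e^{-T}$. Then $T>0$, because $\Gamma$ is a contraction. Define

$$
E(\xi)=\prod_{k\ge0}e^Tq_\Gamma(\Gamma^k\xi),\qquad Y(\xi)=vE(\xi).
$$

The product converges uniformly on a small complex ball about $Q$, on which $\Gamma$ is still a contraction. The identity $E=e^Tq_\Gamma\cdot(E\circ\Gamma)$ then shows that $E$ is positive and analytic throughout the interior of $\Delta$. Thus $Y$ is a height function satisfying

$$Y\circ\Gamma=e^{-T}Y.\tag{14}$$

The effect of $\gamma$ on this height is described, for $u\in I'$, by the analytic function

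$$
\chi(u)=\lim_{\xi\to(u,0)}\log\frac{Y(\gamma\xi)}{Y(\xi)}=\log\frac{q_\gamma(u)E(\gamma u,0)}{E(u,0)},
$$

where the limit is taken off the axis.

**Lemma 5.** *The function $\chi$ is not constant.*

*Proof.* Suppose it is. By (13), the function

$$
S(u)=\lambda(u)\,\lambda(n(u))\,\frac{E(n^2(u),0)}{E(u,0)}
$$

then equals a positive constant on $\gamma(I')$, which is a neighbourhood of $b$.

We check that $S$ is analytic along $[-a,b]$. For $|u|\le0.4$,

$$
|n(u)|=\frac{|uF'-F|}{F'}\le\frac{3(0.4)^3+1.4(0.013)}{0.456}<0.52.
$$

By monotonicity (9), the bound $|n|\le0.52$ holds on the rest of $[-a,b]$ too. Hence (6) applies at both $u$ and $n(u)$, and $|n^2(u)|\le0.52+0.377/0.239<3$. In these coordinates $\Delta$ has radius at least $40$. All factors of $S$ are therefore analytic.

It follows that $S$ is the same positive constant on all of $[-a,b]$. But this interval contains $L_6$, where $\lambda=0$ by (8). This is a contradiction. ∎

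**Proposition 1.** *For every nonempty open $O\subset\mathbb R^2$ and every $\ell>0$, there is $\eta>0$ such that each graph in $\mathcal G(\ell,\eta)$ contains a point with an NR iterate in $O$.*

*Proof.* Let $\widetilde O$ be the set of points having an iterate in $O$. Every inverse branch of $N$ maps points of $\widetilde O$ to points of $\widetilde O$.

**Step 1: an initial arc.** Choose a disc in $O$ that misses the axis and lies in $|X-C_i|>1/2$ for some $i$. One of $\Gamma_i^\pm$ maps it into the upper half-plane. If $i=2$, apply $\Gamma_1^+$ afterwards. These maps are local diffeomorphisms, so $\widetilde O$ contains a disc in the upper half of $\Delta$.

The analytic function $Y$ is not constant on this disc. Hence $\widetilde O$ contains a compact arc $\Sigma$ in the upper half of $\Delta$, at whose ends $\log Y$ takes the values $h_0-\delta$ and $h_0+\delta$ for some $h_0$ and some $\delta>0$.

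**Step 2: the available changes of height.** Call any finite composition $\omega$ of $\gamma$ and $\Gamma$ a word. It is defined near $Q$, where it preserves the upper half-plane. Put

$$\chi_\omega=\lim_{\xi\to Q}\log\frac{Y(\omega\xi)}{Y(\xi)}.$$

Each letter $\Gamma$ contributes $-T$ to this number. Each letter $\gamma$ contributes the value of $\chi$ at the axial point where it is applied.

Let $\Theta$ be the closure of the set of all $\chi_\omega$ in the circle $\mathbb R/T\mathbb Z$. Since $\Gamma^r\omega(Q)\to Q$, we have

$$\chi_{\omega'\Gamma^r\omega}\longrightarrow\chi_{\omega'}+\chi_\omega\pmod T\qquad(r\to\infty).$$

So $\Theta$ is a closed subsemigroup of the circle, and hence a subgroup.

The words $\gamma$ and $\gamma\Gamma^r\gamma$ show that $\Theta$ contains $\chi(u_Q)$ and $\chi(u_Q)+\chi(u_r)$, where $(u_r,0)=\Gamma^r\gamma(Q)$. It therefore contains $\chi(u_r)-\chi(u_Q)$.

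We have $u_r\to u_Q$. Also $u_r\ne u_Q$, because $\Gamma$ is injective and $\gamma(Q)\ne Q$. By Lemma 5 and analyticity, the numbers $\chi(u_r)-\chi(u_Q)$ are nonzero for large $r$, and they tend to zero. A closed subgroup of the circle with arbitrarily small nonzero elements is the whole circle. Thus $\Theta=\mathbb R/T\mathbb Z$.

**Step 3: crossing a low graph.** Along any graph in $\mathcal G(\ell,1)$, the $u$-derivative of $\log Y=\log\psi+\log E$ is bounded by a constant independent of the graph. Choose an open interval $J\subset I$ about $u_Q$ over which $\log Y$ varies by at most $\delta/4$ along every such graph.

By Step 2, there is a finite set of words for which every point of the circle is within $\delta/4$ of some $\chi_\omega$. Replacing each word $\omega$ by $\Gamma^r\omega$, we may assume that $\omega(Q)\in J\times\{0\}$.

Now take a graph in $\mathcal G(\ell,\eta)$ and put $h=\log Y(u_Q,\psi(u_Q))$. There are a word $\omega$ in the finite set and an integer $k$ such that

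$$|h_0+\chi_\omega-kT-h|\le\delta/4.$$

As $\eta\to0$, we have $h\to-\infty$ and hence $k\to\infty$, uniformly over the graphs. The arc $\omega\Gamma^k\Sigma\subset\widetilde O$ then shrinks to $\omega(Q)$. For small $\eta$ it lies over $J$, in a strip next to the axis that contains the graph and in which $\partial_vY>0$.

By (14), for small $\eta$ the values of $\log Y$ at the ends of this arc are within $\delta/4$ of $h_0\pm\delta+\chi_\omega-kT$. One is therefore at least $h+\delta/2$, and the other is at most $h-\delta/2$. Along the graph over $J$, the values are within $\delta/4$ of $h$.

So one end of the arc lies above the graph and the other lies below it. The arc meets the graph, and the intersection belongs to $\widetilde O$. ∎

### 4.3. Proof of Theorem 2

For $0<v\le\eta_0$, the segment $I\times\{v\}$ belongs to $\mathcal G(\ell,\eta_0)$. Given a sequence $\mathbf j\in\{0,1\}^{\mathbb N}$, apply Lemma 4 repeatedly, using the symbols of $\mathbf j$ in turn.

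This gives nested compact subsegments. The $k$-th has length at most $2^{-k}$, and $\Phi^k$ maps it onto a graph in $\mathcal G(\ell,2^{-k}\eta_0)$. The subsegments shrink to a point $(u(\mathbf j,v),v)$. Their endpoints depend continuously on $v$, so $u(\mathbf j,v)$ is continuous in both arguments. Define

$$K=\big\{(u(\mathbf j,v),v):\ \mathbf j\in\{0,1\}^{\mathbb N},\ 0<v\le\eta_0\big\}\subset\{|\xi|<1\}.$$

**Property 1.** Let $r_0>0$ be the distance between $J_0$ and $J_1$. Suppose two sequences agree in their first $k$ symbols and differ in the next. After $k$ iterations of $\Phi$, the corresponding points lie over different intervals $J_0,J_1$. Hence

$$|u(\mathbf j,v)-u(\mathbf j',v)|\ge r_0M^{-k}.\tag{15}$$

Let $\pi$ be the image, under $(\mathbf j,v)\mapsto(u(\mathbf j,v),v)$, of the product of fair coin-tossing measure and Lebesgue measure on $(0,\eta_0]$. Take an axis-parallel square of side $r<r_0$, and choose $k\ge1$ with $r_0M^{-k}\le r<r_0M^{-(k-1)}$.

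For each $v$, (15) shows that all sequences whose points lie in the square share their first $k$ symbols. Therefore

$$
\pi(\text{square})\le r\,2^{-k}\le r_0^{1-D}r^D,\qquad D=1+\frac{\log2}{\log M}>1.\tag{16}
$$

By continuity, every open set meeting $K$ has positive $\pi$-measure. The mass distribution principle [Falconer, 2003, Section 4.1] states that a set of positive measure has Hausdorff dimension at least $D$ if all sets of small diameter $r$ have measure $O(r^D)$. This proves property 1.

**Property 2.** If $W$ meets $K$, it contains all sufficiently short subsegments of one nested sequence. Their images under iterates of $\Phi$ belong to $\mathcal G(\ell,\eta)$ with $\eta$ arbitrarily small. Proposition 1 now gives property 2.

**The common boundary.** Taking $O=B_j$ in property 2 shows that $K\subset\overline{B_j}$ for every $j$. The basins are open and disjoint, so $K$ meets none of them. Hence $K\subset\bigcap_j\partial B_j$.

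**Property 3.** The $\Phi$-orbit of a point of $K$ remains in $(J_0\cup J_1)\times[0,\eta_0]$. All intermediate iterates of $N$ are continuous on this compact set. So the NR orbit $X_k$ is defined for all time and is bounded. If it converged, then

$$\nabla\Omega(X_k)=D^2\Omega(X_k)(X_k-X_{k+1})\to0.$$

Its limit would be a libration point, and the initial point would lie in a basin. This is impossible. ∎

## 5. Concluding remarks

For all parameters satisfying (3), including every case tabulated by Kumar et al. [2020a], we have shown the following.

- The model has exactly seven libration points, and hence seven BoA.
- The boundary common to all seven BoA has Hausdorff dimension at least some $D>1$. In particular, the boundary of each basin is fractal.
- By (16), a grid of small mesh $r$ has at least a constant times $r^{-D}$ boxes meeting this common boundary. Every neighbourhood of such a box contains all seven colours.
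- Initial conditions with bounded, non-converging orbits form a set of dimension greater than one, although a finite grid may miss them.
- An arbitrarily small change of an initial condition in $K$ can send its orbit into any prescribed open region of the plane.

We have not determined the exact dimension. The value of $D$ produced by this construction should be close to $1$, since the transverse contraction in Lemma 3 is weak. The set $K$ lies inside a nucleus, and the large-scale boundaries seen in computed diagrams may well have greater dimension. We also do not claim that every boundary point is shared by all the basins, or that the seven basins cover almost all of the plane.

## References

Alexander, J. C., Yorke, J. A., You, Z. & Kan, I. [1992] "Riddled basins," *Int. J. Bifurcation and Chaos* **2**, 795–813.

Barna, B. [1953] "Über die Divergenzpunkte des Newtonschen Verfahrens zur Bestimmung von Wurzeln algebraischer Gleichungen I," *Publ. Math. Debrecen* **3**, 109–118.

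Daza, A., Wagemakers, A., Georgeot, B., Guéry-Odelin, D. & Sanjuán, M. A. F. [2016] "Basin entropy: a new tool to analyze uncertainty in dynamical systems," *Sci. Rep.* **6**, 31416.

De Leo, R. [2018] "'Simple Dynamics' conjectures for some real Newton maps on the plane," arXiv:1812.00270.

Falconer, K. [2003] *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed. (Wiley).

Haerter, P., Viana, R. L., Sanjuán, M. A. F. & Caldas, I. L. [2026] "Directed Wada cascade in systems with discrete scale invariance," arXiv:2611.15848.

Hubbard, J. H. & Papadopol, P. [2008] "Newton's method applied to two quadratic equations in $\mathbb C^2$ viewed as a global dynamical system," *Mem. Amer. Math. Soc.* **191**.

Kennedy, J. & Yorke, J. A. [1991] "Basins of Wada," *Physica D* **51**, 213–225.

Kumar, V., Sharma, P., Aggarwal, R. & Kaur, B. [2020a] "Fractal basins of attraction in a binary quasar model," arXiv:2005.04889.

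Kumar, V., Idrisi, M. J. & Ullah, M. S. [2020b] "Unpredictable basin boundaries in restricted six-body problem with square configuration," arXiv:2005.04893.

Li, D. & Turaev, D. [2024] "Persistence of heterodimensional cycles," *Invent. Math.* **236**, 413–504.

McDonald, S. W., Grebogi, C., Ott, E. & Yorke, J. A. [1985] "Fractal basin boundaries," *Physica D* **17**, 125–153.

Milnor, J. [2006] *Dynamics in One Complex Variable*, 3rd ed. (Princeton University Press).

Nusse, H. E. & Yorke, J. A. [1996] "Wada basin boundaries and basin cells," *Physica D* **90**, 242–261.

Paria, U., Nag, U., Ali, Y. & Roychowdhury, S. [2026] "Spinning compact object and chaos in galactic centres," arXiv:2601.08937.

Saari, D. G. & Urenko, J. B. [1984] "Newton's method, circle maps, and chaotic motion," *Amer. Math. Monthly* **91**, 3–17.

Wagemakers, A., Srivastava, A. & Sanjuán, M. A. F. [2026] "Basin adjacency graphs: a new approach to characterizing basins of attraction," arXiv:2611.15626.

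Zotos, E. E. [2012] "Order and chaos in a three-dimensional binary system of interacting galaxies," arXiv:1204.5204.

Zotos, E. E. [2016] "Fractal basins of attraction in the planar circular restricted three-body problem with oblateness and radiation pressure," arXiv:1608.08610.
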